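\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\Asc}{Asc}
\newcommand{\tile}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Homotopy type of intervals of the second higher Bruhat orders: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
The second higher Bruhat order $B(n,2)$ arranges the rhombic tilings of a $2n$-gon by directed hexagon flips. McConville proved that an interval of this poset is a homotopy sphere when it consists of the refinements of a zonogonal tiling, and is contractible otherwise. We give a short proof, in which the contraction is union with one fixed set of triples. The theorem of Felsner and Weil that $B(n,2)$ is ordered by inclusion, an input to the earlier proof, is obtained along the way.
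\end{abstract}

\section{Introduction}\label{sec_introduction}

The higher Bruhat orders $B(n,d)$ of Manin and Schechtman \cite{MS} generalize the weak order on permutations, which is the case $d=1$. We use Ziegler's description \cite{Ziegler}. The \emph{packet} of a $(d+2)$-subset of $[n]=\{1,\ldots,n\}$ is the list of its $(d+1)$-subsets in lexicographic order. A set $X\subseteq\binom{[n]}{d+1}$ is \emph{consistent} if it meets every packet in an initial or a final segment. The elements of $B(n,d)$ are the consistent sets, and $X\leq Y$ means that $Y$ can be reached from $X$ by adding one element at a time through consistent sets.

This paper concerns $d=2$. Here the consistent sets encode the simple wiring diagrams on $n$ wires or, dually, the rhombic tilings of a zonogon with $2n$ sides. A diagram with multiple crossings is dual to a tiling that also uses larger zonogons, and resolving the crossings amounts to cutting these tiles into rhombi. The rhombic tilings that refine a given tiling form an interval of $B(n,2)$. Such intervals are called \emph{facial}. By the homotopy type of an interval $[X,Y]$ we mean that of the order complex of the open interval $(X,Y)$.

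Bj\"orner \cite{BjornerCoxeter} found the homotopy types of all intervals of the weak order, and Rambau \cite{Rambau} showed that the proper part of $B(n,d)$ is a homotopy sphere. Reiner observed that facial intervals are homotopy spheres for every $d$, and conjectured that all remaining intervals are contractible \cite[Conjecture 6.9]{Reiner}. The conjecture was proved for $d=2$ by McConville \cite{McConville}, and recently for $d=n-3$ by Poliakova \cite{Poliakova}. We give a new proof of McConville's theorem.

\begin{theorem}[\cite{McConville}]\label{thm_main}
The non-contractible intervals of $B(n,2)$ are exactly the facial intervals.
\end{theorem}

We keep the first step of \cite{McConville}: by induction, $(X,Y)$ may be replaced with its subposet $K$ of elements $Z$ for which $[X,Z]$ is facial. McConville then contracts $K$ by taking joins with a well-chosen atom. Such a join can enlarge a tile, or fuse two tiles together with the region between them. To control this he decomposes the ascents of $X$ into blocks, determines which wires obstruct a block, compares blocks of different heights, and constructs the join in three cases \cite[3.1 and 4.3--4.6]{McConville}. His argument also relies on two lemmas of Felsner and Weil \cite{FW}, which show that $B(n,2)$ is ordered by inclusion.

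We contract toward a whole zonogon instead of an atom. The zonogon is chosen so that every tile that occurs in $K$ lies either inside it or outside it (Proposition \ref{prop_key}). If $T$ is the set of triples of its edge directions, the contraction is simply
\[
Z\ \subseteq\ Z\cup T\ \supseteq\ X\cup T.
\]
To find the zonogon we only need to look at the edges that leave a vertex upward. Apart from two elementary facts of poset topology, the only result we quote is the standard dictionary between tilings and consistent sets. In particular, the Felsner--Weil theorem and the sphericity of facial intervals are proved here.

The idea of working at the highest place where a flip toward $Y$ might occur is due to Felsner and Weil \cite[Lemma 2.3]{FW}, and was extended from triples to blocks in \cite[Proposition 4.4]{McConville}. The first half of the proof of Proposition \ref{prop_key} is a version of that idea, and Lemma \ref{lem_active} plays the part of \cite[Lemma 2.2]{FW}. We label vertices by sets as in Leclerc and Zelevinsky \cite{LZ}. Upward edges at a vertex were used to study flips by Henriques and Speyer \cite[Section 3]{HS}.

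Section \ref{sec_poset} recalls the topological facts, and Section \ref{sec_bruhat} contains one lemma on consistent sets. We construct the zonogon in Section \ref{sec_bruhat_2} and deduce Theorem \ref{thm_main}, with the dimensions of the spheres, in Section \ref{sec_main}.

\section{Poset topology}\label{sec_poset}

All posets are finite. A poset carries the topology of its \emph{order complex}, whose faces are its chains. The empty complex is the sphere of dimension $-1$ and is not contractible.

\begin{lemma}[{\cite[Proposition 6.1]{Walker}}]\label{lem_delete}
Let $z$ be an element of a poset $P$. If $\{x\in P: x<z\}$ is contractible, then $P\simeq P\setminus\{z\}$.
\end{lemma}

\begin{lemma}[{\cite[Theorem 10.11]{BjornerTop}}]\label{lem_homotopy}
Order-preserving maps $f,g:P\to Q$ with $f(x)\leq g(x)$ for all $x\in P$ are homotopic.
\end{lemma}

\section{Higher Bruhat orders}\label{sec_bruhat}

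Two properties of a consistent set are immediate from the definition. Its complement is consistent, and if it contains two members of a packet, then it contains all members between them. For $X\leq Y$ in $B(n,d)$, let $\Asc(X,Y)$ be the set of $I\in Y\setminus X$ such that $X\cup\{I\}$ is consistent.

A \emph{run} of a set $S=\{s_0<\cdots<s_r\}$ is a subset of the form $\{s_p,s_{p+1},\ldots,s_q\}$. A run with $k$ elements is a \emph{$k$-run}. We will use the following observation twice.
\begin{itemize}
\item[($*$)] If two runs of $S$ have at least two common elements, then their union is a run, and each $3$-run of the union lies in one of the two.
\end{itemize}

\begin{lemma}\label{lem_runs}
Let $Y\in B(n,d)$ and $S\subseteq[n]$. If every $(d+1)$-run of $S$ is in $Y$, then $\binom{S}{d+1}\subseteq Y$. If no $(d+1)$-run of $S$ is in $Y$, then $\binom{S}{d+1}\cap Y=\emptyset$.
\end{lemma}

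\begin{proof}
We prove the first statement by induction on $|S|$; it is trivial for $|S|\leq d+1$. For larger $S$, induction shows that $Y$ contains each $(d+1)$-subset of $S$ that omits $\min S$ or $\max S$. If a $(d+1)$-subset $I$ contains both, choose $s\in S\setminus I$. The first and last members of the packet of $I\cup\{s\}$ are in $Y$, so $I\in Y$. The second statement is the first one applied to the complement of $Y$.
\end{proof}

\section{The second higher Bruhat order}\label{sec_bruhat_2}

From now on $d=2$, and $ijk$ stands for a triple $\{i<j<k\}$. Put $u_i=(2^i,1)\in\mathbb{R}^2$, and identify a set $A\subseteq[n]$ with the point $\sum_{a\in A}u_a$, which lies at height $|A|$. For disjoint $A,S\subseteq[n]$ with $|S|\geq 2$, the \emph{tile} with \emph{bottom} $A$ and \emph{directions} $S$ is the zonogon
\[
\tile{A}{S}=A+\sum_{s\in S}[0,u_s].
\]
It is called a \emph{rhombus} if $|S|=2$. Two tiles \emph{overlap} if their interiors meet. A \emph{tiling} is an edge-to-edge subdivision of $\tile{\emptyset}{[n]}$ into tiles, and it is \emph{rhombic} if all its tiles are rhombi.

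Tilings are the planar duals of wiring diagrams \cite{RZ,FWsweeps}. A vertex $A$ corresponds to the region that has exactly the wires of $A$ below it, and a tile $\tile{A}{S}$ to a point where the wires of $S$ cross. The usual bijection between simple wiring diagrams and consistent sets then reads as follows.

\begin{proposition}[see \cite{Ziegler,RZ,FWsweeps}]\label{prop_dictionary}
\leavevmode
\begin{enumerate}
\item Given a rhombic tiling and a triple $ijk$, exactly one of the sets $\{i,k\}$ and $\{j\}$ occurs as $A\cap\{i,j,k\}$ for a vertex $A$. Call $ijk$ an \emph{inversion} if $\{i,k\}$ occurs. Taking the set of inversions is a bijection from the rhombic tilings to $B(n,2)$.
\item Suppose $\tile{A}{S}$ is a union of rhombi of the tiling with inversion set $X$. The rhombic tilings obtained by retiling $\tile{A}{S}$ have the inversion sets $\bigl(X\setminus\binom{S}{3}\bigr)\cup U$, where $U$ ranges over the consistent subsets of $\binom{S}{3}$.
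\end{enumerate}
\end{proposition}

The alternative in (1) records whether the triangle bounded by the wires $i,j,k$ lies below or above $j$. Part (2) is (1) for the zonogon $\tile{A}{S}$, since retiling it redraws the wires of $S$ in a disc that no other wire enters. We use the same letter for a rhombic tiling and its inversion set.

The \emph{fan} of a vertex $A$ of $X$ is
\[
F_X(A)=\{i\in[n]\setminus A:\ X\text{ has an edge from }A\text{ to }A\cup\{i\}\}.
\]
These edges leave $A$ from left to right in increasing order of $i$. Hence the rhombi of $X$ with bottom $A$ are exactly the $\tile{A}{\{i,k\}}$ with $i,k$ consecutive in $F_X(A)$.

Let $S=\{s_0<\cdots<s_r\}$. The \emph{standard tiling} of $\tile{A}{S}$ consists of the rhombi
\[
R_{pq}=\tile{A_{pq}}{\{s_p,s_q\}},\qquad A_{pq}=A\cup\{s_t: p<t<q\},\qquad 0\leq p<q\leq r.
\]
Its vertices are $A$ and the unions of $A$ with runs of $S$, so it is the tiling with no inversion in $\binom{S}{3}$. A \emph{patch} of $X$ is a tile $\Pi=\tile{A}{S}$ with $|S|\geq 3$ whose standard tiling is part of $X$. In that case $S$ is a run of $F_X(A)$, and the set $T(\Pi)=\binom{S}{3}$ is disjoint from $X$. Moreover, $\tile{A}{S'}$ is a patch for every run $S'$ of $S$ with $|S'|\geq 3$.

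\begin{lemma}\label{lem_overlap}
Overlapping patches of $X$ have the same bottom.
\end{lemma}

\begin{proof}
The two patches share a rhombus of $X$. Choose a shared rhombus whose bottom $C$ is lowest. In each patch there are two possibilities. Either $C$ is the bottom of the patch, and $|F_X(C)|\geq 3$; or $C=A_{pq}$ with $q\geq p+2$, which is an interior vertex of the patch with fan $\{s_p,s_q\}$. The size of the fan shows that the same possibility holds in both patches. If $C$ were interior to both, they would share all the rhombi around $C$, and one of these has a lower bottom.
\end{proof}

Given consistent sets $X\subsetneq Y$, call a vertex $A$ of $X$ \emph{active} if some three elements of $F_X(A)$ form a triple of $Y$.

\begin{lemma}\label{lem_active}
If $X\subsetneq Y$ are consistent, then $X$ has an active vertex.
\end{lemma}

\begin{proof}
Among the rhombi that belong to just one of the tilings $X$ and $Y$, choose one whose bottom $A$ is lowest. The two tilings have the same rhombi with bottom lower than $A$, so their rhombi with bottom $A$ fill the same angle at $A$. Thus $A$ is a vertex of both, and $F_X(A)$ and $F_Y(A)$ are different sets with the same minimum and the same maximum. Some element $j$ of one fan therefore lies strictly between consecutive elements $i<k$ of the other.

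The tiling whose fan contains $j$ has the vertex $A\cup\{j\}$, and the other has the vertex $A\cup\{i,k\}$. So $ijk$ is an inversion of the second tiling and not of the first. Since $X\subseteq Y$, the first tiling is $X$, and $ijk\in Y$. This applies to every $j$ that lies in just one fan, so $F_Y(A)\subseteq F_X(A)$. Hence $i,j,k\in F_X(A)$, and $A$ is active.
\end{proof}

The next proposition supplies the zonogon described in the introduction.

\begin{proposition}\label{prop_key}
Let $X\subsetneq Y$ be consistent. Then $X$ has a patch $\Pi$ with $T(\Pi)\subseteq Y$ and the following property: if a patch $\Pi'$ of $X$ with $T(\Pi')\subseteq Y$ overlaps $\Pi$, then $\Pi'\subseteq\Pi$.
\end{proposition}

\begin{proof}
Let $A$ be a highest active vertex. By Lemma \ref{lem_runs}, some $3$-run of $F_X(A)$ is in $Y$. Extend it to a maximal run $S=\{s_0<\cdots<s_r\}$ of $F_X(A)$ all of whose $3$-runs are in $Y$. Then $\binom{S}{3}\subseteq Y$, again by Lemma \ref{lem_runs}. Put $\Pi=\tile{A}{S}$.

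To see that $\Pi$ is a patch, we show by induction on $q-p$ that $R_{pq}$ is a rhombus of $X$. For $q=p+1$ this holds because $S$ is a run of $F_X(A)$. Let $q\geq p+2$, and write $C=A_{pq}$, $i=s_p$, $j=s_{p+1}$, $k=s_q$. The rhombi $R_{p,q-1}$ and $R_{p+1,q}$ show that $i,k\in F_X(C)$; see Figure \ref{fig_step}. We must show that $i$ and $k$ are consecutive in this fan. Suppose that $x\in F_X(C)$ and $i<x<k$. Note that $ijk\in Y$, that $j\in C$, and that $i,x,k\notin C$.
\begin{itemize}
\item If $x<j$, the vertex $C\cup\{i\}$ gives $ixj\in X\subseteq Y$. The packet $(ixj,\,ixk,\,ijk,\,xjk)$ then gives $ixk\in Y$.
\item If $x>j$, the vertex $C\cup\{k\}$ gives $jxk\in X\subseteq Y$. The packet $(ijx,\,ijk,\,ixk,\,jxk)$ then gives $ixk\in Y$.
\end{itemize}
So $C$ is an active vertex higher than $A$, a contradiction. Hence $\Pi$ is a patch.

Now let $\Pi'$ be as in the statement. By Lemma \ref{lem_overlap}, $\Pi'=\tile{A}{S'}$ for a run $S'$ of $F_X(A)$. The two patches share a rhombus, so $|S\cap S'|\geq 2$. By ($*$), $S\cup S'$ is a run all of whose $3$-runs are in $Y$. The maximality of $S$ gives $S'\subseteq S$, so $\Pi'\subseteq\Pi$.
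\end{proof}

\begin{figure}
\centering
\begin{tikzpicture}[scale=1.4]
  \filldraw[fill=black!10] (-.5,-1) -- (0,0) -- (-1.6,1) -- (-2.1,0) -- cycle;
  \filldraw[fill=black!10] (.5,-1) -- (0,0) -- (1.6,1) -- (2.1,0) -- cycle;
  \draw[dotted,thick] (-1.6,1) -- (0,2) -- (1.6,1);
  \draw[dashed,thick] (0,0) -- (.1,1) node[anchor=south]{$x$};
  \fill (0,0) circle (1.3pt);
  \fill (-1.6,1) circle (1.3pt) node[anchor=east]{$C\cup\{i\}$};
  \fill (1.6,1) circle (1.3pt) node[anchor=west]{$C\cup\{k\}$};
  \draw (0,-.55) node{$C$};
  \draw (-1.05,0) node{$R_{p,q-1}$};
  \draw (1.05,0) node{$R_{p+1,q}$};
\end{tikzpicture}
\caption{\label{fig_step}The induction step in Proposition \ref{prop_key}, drawn schematically. An edge in direction $x$ would make $C$ active, so the gap is filled by $R_{pq}$.}
\end{figure}

\begin{corollary}[\cite{FW}]\label{cor_inclusion}
For $X,Y\in B(n,2)$ we have $X\leq Y$ if and only if $X\subseteq Y$.
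\end{corollary}

\begin{proof}
Let $X\subsetneq Y$, let $\tile{A}{S}$ be the patch of Proposition \ref{prop_key}, and let $I$ be a $3$-run of $S$. Retiling the hexagon $\tile{A}{I}$ gives the consistent set $X\cup\{I\}\subseteq Y$. Repeating this step reaches $Y$. The converse is clear.
\end{proof}

\section{Proof of Theorem \ref{thm_main}}\label{sec_main}

Recall that $[X,Y]$ is facial if it is the set of rhombic refinements of some tiling. We first restate this in terms of patches.

\begin{lemma}\label{lem_facial}
The facial intervals with minimum $X$ are the intervals
\[
[X,\ X\cup T(\Pi_1)\cup\cdots\cup T(\Pi_m)],
\]
where $m\geq 0$ and $\Pi_1,\ldots,\Pi_m$ are pairwise non-overlapping patches of $X$.
\end{lemma}

\begin{proof}
Such patches, together with the rhombi of $X$ outside them, form a tiling. By Proposition \ref{prop_dictionary}(2), the displayed union is consistent, and the refinements of this tiling are the consistent sets that contain $X$ and are contained in that union. By Corollary \ref{cor_inclusion} they form the displayed interval. Every tiling arises in this way from some $X$, namely the refinement that gives each tile its standard tiling.
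\end{proof}

An interval $[X,X]$ is facial, and its open interval is empty. So Theorem \ref{thm_main} follows from the next statement.

\begin{theorem}\label{thm_detailed}
Let $X<Y$ in $B(n,2)$. The open interval $(X,Y)$ is contractible if $[X,Y]$ is not facial, and has the homotopy type of the sphere of dimension $|\Asc(X,Y)|-2$ if $[X,Y]$ is facial.
\end{theorem}

\begin{proof}
Suppose that $[X,Y]$ is not facial. We use induction on $|Y\setminus X|$. Let
\[
K=\{Z\in(X,Y):\ [X,Z]\text{ is facial}\}.
\]
Delete the other elements of $(X,Y)$ one at a time, in order of decreasing size. When $Z$ is deleted, the elements below it still form all of $(X,Z)$, which is contractible by induction. Lemma \ref{lem_delete} gives $(X,Y)\simeq K$.

Take $\Pi$ from Proposition \ref{prop_key} and put $T=T(\Pi)$. Let $Z\in K\cup\{X\}$, and write $Z=X\cup T(\Pi_1)\cup\cdots\cup T(\Pi_m)$ as in Lemma \ref{lem_facial}. Each $\Pi_t$ that overlaps $\Pi$ is contained in $\Pi$, and so has $T(\Pi_t)\subseteq T$. Discarding these patches and adding $\Pi$ shows that $[X,Z\cup T]$ is a facial interval. We have $X\subsetneq Z\cup T\subseteq Y$, and $Z\cup T\neq Y$ because $[X,Y]$ is not facial. Thus $Z\cup T\in K$. By Lemma \ref{lem_homotopy}, the inclusions
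\[
Z\ \subseteq\ Z\cup T\ \supseteq\ X\cup T
\]
make the identity of $K$ homotopic to a constant map. Hence $(X,Y)$ is contractible.

Suppose now that $[X,Y]$ is facial, given by patches $\tile{A_t}{S_t}$ for $1\leq t\leq m$. Let $E$ be the set of all $3$-runs of the sets $S_t$. For $J\subseteq E$, take the maximal runs $S'$ of each $S_t$ such that $|S'|\geq 3$ and all $3$-runs of $S'$ are in $J$. By ($*$), two such runs of the same $S_t$ share at most one element, so the patches $\tile{A_t}{S'}$ are pairwise non-overlapping. Adding their triples to $X$ gives an element $g(J)$ of $[X,Y]$. The map $g$ is order-preserving, with $g(\emptyset)=X$, $g(E)=Y$, and
\[
g(J)\cap E=J,\qquad g(Z\cap E)\subseteq Z\quad\text{for }Z\in[X,Y].
\]
The inclusion holds by Lemma \ref{lem_runs}. The same lemma shows that $Z\cap E=\emptyset$ only for $Z=X$, and that $Z\cap E=E$ only for $Z=Y$. By Lemma \ref{lem_homotopy}, the maps $Z\mapsto Z\cap E$ and $g$ are therefore inverse homotopy equivalences between $(X,Y)$ and the poset of nonempty proper subsets of $E$. The latter is a sphere of dimension $|E|-2$. Finally, $E=\Asc(X,Y)$, since $g(\{I\})=X\cup\{I\}$ for $I\in E$ and every element of $[X,Y]$ other than $X$ meets $E$.
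\end{proof}

\small
\begin{thebibliography}{99}

\bibitem{BjornerCoxeter}
A.~Bj\"orner, Orderings of Coxeter groups, in \emph{Combinatorics and Algebra}, Contemp. Math. 34, Amer. Math. Soc., 1984, 175--195.

\bibitem{BjornerTop}
A.~Bj\"orner, Topological methods, in \emph{Handbook of Combinatorics}, Elsevier, 1995, 1819--1872.

\bibitem{FW}
S.~Felsner and H.~Weil, A theorem on higher Bruhat orders, \emph{Discrete Comput. Geom.} 23 (2000), 121--127.

\bibitem{FWsweeps}
S.~Felsner and H.~Weil, Sweeps, arrangements and signotopes, \emph{Discrete Appl. Math.} 109 (2001), 67--94.

\bibitem{HS}
A.~Henriques and D.~E.~Speyer, The multidimensional cube recurrence, \emph{Adv. Math.} 223 (2010), 1107--1136.

\bibitem{LZ}
B.~Leclerc and A.~Zelevinsky, Quasicommuting families of quantum Pl\"ucker coordinates, \emph{Amer. Math. Soc. Transl. Ser. 2} 181 (1998), 85--108.

\bibitem{MS}
Yu.~I.~Manin and V.~V.~Schechtman, Arrangements of hyperplanes, higher braid groups and higher Bruhat orders, \emph{Adv. Stud. Pure Math.} 17 (1989), 289--308.

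\bibitem{McConville}
T.~McConville, Homotopy type of intervals of the second higher Bruhat orders, \emph{Order} 35 (2018), doi:10.1007/s11083-017-9446-z. Statement numbers refer to arXiv:1510.03493.

\bibitem{Poliakova}
D.~Poliakova, Homotopy types of intervals in corank-three higher Bruhat orders, arXiv:2607.21420, 2026.

\bibitem{Rambau}
J.~Rambau, A suspension lemma for bounded posets, \emph{J. Combin. Theory Ser. A} 80 (1997), 374--379.

\bibitem{Reiner}
V.~Reiner, The generalized Baues problem, in \emph{New Perspectives in Algebraic Combinatorics}, MSRI Publ. 38, Cambridge Univ. Press, 1999, 293--336.

\bibitem{RZ}
J.~Richter-Gebert and G.~M.~Ziegler, Zonotopal tilings and the Bohne--Dress theorem, in \emph{Jerusalem Combinatorics '93}, Contemp. Math. 178, Amer. Math. Soc., 1994, 211--232.

\bibitem{Walker}
J.~W.~Walker, Homotopy type and Euler characteristic of partially ordered sets, \emph{European J. Combin.} 2 (1981), 373--384.

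\bibitem{Ziegler}
G.~M.~Ziegler, Higher Bruhat orders and cyclic hyperplane arrangements, \emph{Topology} 32 (1993), 259--279.

\end{thebibliography}

\end{document}
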